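\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{lem}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[claim]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Rad}{\mathrm{Rad}}
\numberwithin{equation}{section}

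\begin{document}

\title{Automorphism groups of number fields\\ ramified at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group $T$ is the automorphism group of a number field whose discriminant is, up to sign, a power of a single prime $p$. The primes $p$ for which this holds have density one. If two primes may ramify, they can be chosen arbitrarily and independently of $T$. Both results hold over any number field. In particular, Entin's conjecture that one ramified place suffices is true over every totally imaginary field with an inert prime. The proofs combine the construction of Galois groups with restricted ramification and simple sections of unbounded rank with a group-theoretic theorem: $T$ is a normalizer quotient of every finite group that has a large enough alternating section.
\end{abstract}

\maketitle

\section{Introduction}

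Is every finite group the automorphism group of a number field in which only one prime ramifies? Entin \cite{Ent24} conjectured that it is, and deduced this from Schinzel's Hypothesis H. We prove it unconditionally.

\begin{thm}\label{thm: one}
Let $T$ be a finite group and $F$ a number field. For every prime $p$ in a set of Dirichlet density one there is a finite extension $K/F$ with $\Aut(K/F)\cong T$ which is unramified at all finite places not above $p$. In particular, $T$ is the automorphism group of a number field of discriminant $\pm p^a$.
\end{thm}

By Minkowski's theorem one ramified prime is necessary when $F=\Q$ and $T\ne1$. With two ramified primes there are no exceptions.

\begin{thm}\label{thm: two}
Let $p,q$ be any two distinct primes and $F$ a number field. For every finite group $T$ there is a finite extension $K/F$ with $\Aut(K/F)\cong T$ which is unramified at all finite places not above $p$ or $q$. In particular, every finite group is the automorphism group of a number field of discriminant $\pm2^a3^b$.
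\end{thm}

Realizing $T$ as $\Aut(K/F)$, where $K/F$ need not be Galois, is known as the Weak Inverse Galois Problem. It was solved over $\Q$ in \cite{FK78,Fri80}, and over Hilbertian fields and some others in \cite{LP18,DL21,Ent24}. The precise form of Entin's conjecture \cite[Conjecture 1.1]{Ent24} is that over a number field $F$ one ramified \emph{place} always suffices, real places being counted. Using \cite{BS20} he obtained the bound $4[F:\Q]$. Over $\Q$ his fields are ramified at infinity and at three primes depending on $T$. He also observed that a conjecture of Roberts and Venkatesh \cite{RV15} would allow the fixed set $\{2,3,5,\infty\}$. In terms of places, Theorem \ref{thm: one} gives the following.

\begin{cor}\label{cor: places}
Let $F$ be a number field of degree $d$ with $s$ real places, and let $T$ be a finite group.
\begin{enumerate}[(i)]
\item There is a finite extension $K/F$ with $\Aut(K/F)\cong T$ ramified over at most $s+\max(1,\lfloor d/2\rfloor)$ places.
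\item If $s=0$ and some rational prime is inert in $F$, there is one ramified over at most one place.
\end{enumerate}
\end{cor}

Part (ii) proves the conjecture for all imaginary quadratic fields, all cyclotomic fields of odd prime power conductor, and all totally imaginary fields of degree $d$ whose normal closure has group $S_d$. To our knowledge it was not previously known for any number field. We do not prove it in general: our method gives no control at real places, so over $\Q$ the count is two places, $p$ and $\infty$.

The earlier results on ramification rely on Galois groups $S_n$ or $A_n$. The first ingredient of our proof removes this requirement.

\begin{defi}
A \emph{section} of a group $\Gamma$ is a quotient of a subgroup of $\Gamma$. A \emph{normalizer quotient} of $\Gamma$ is a section of the form $N_\Gamma(H)/H$ with $H\le\Gamma$. Both are considered up to isomorphism.
\end{defi}

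\begin{thm}\label{thm: section}
If $S_5\wr S_n$ is a section of a finite group $\Gamma$, then every normalizer quotient of $S_n$ is a normalizer quotient of $\Gamma$.
\end{thm}

Entin and Tsang \cite[Theorem 1]{ET24} proved that every finite group is a normalizer quotient of some $S_n$. Together with Theorem \ref{thm: section}, this characterizes the fields over which the Weak Inverse Galois Problem has a positive answer (take $\widetilde F$ below to be the separable closure).

\begin{cor}\label{cor: fields}
Let $F$ be any field and $\widetilde F/F$ a Galois extension, possibly infinite. The following are equivalent.
\begin{enumerate}[(a)]
\item Every finite group is isomorphic to $\Aut(K/F)$ for some finite subextension $K/F$ of $\widetilde F/F$.
\item Every finite group is the group of a Galois extension $L/L'$ with $F\subset L'\subset L\subset\widetilde F$ and $[L:F]<\infty$.
\end{enumerate}
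\end{cor}

The second ingredient supplies large sections with one ramified prime. Write $\Omega_{2n+1}(p^f)$ for the finite simple group of type $B_n$ over $\F_{p^f}$.

\begin{thm}\label{thm: lie}
Let $n\ge2$. For every prime $p$ in a set of Dirichlet density one there is a finite Galois extension of $\Q$, unramified outside $\{p,\infty\}$, whose group has a composition factor $\Omega_{2n+1}(p^f)$ for some $f\ge1$.
\end{thm}

In ranks one and two, results of this kind come from elliptic and Siegel modular forms of level one \cite{SD73,Die02}. The constructions in arbitrary rank in \cite{KLS08} use an auxiliary ramified prime. Those in \cite{Gre16} use only one prime, but their images are prosolvable.

We outline the proof of Theorem \ref{thm: lie}. We start with the $2n$-th symmetric power of the mod $\ell$ representation attached to Ramanujan's $\Delta$, for one large prime $\ell$. Following an idea of Boxer, Calegari and Gee \cite{BCG25}, we lift it to an $\ell$-adic representation with new Hodge--Tate weights and no new ramification. They make the weights consecutive, whereas we make them generic. The lift belongs to a compatible system of conductor one. For almost all $p$ the generic weights force the $p$-adic member to have Zariski dense image in $\SO_{2n+1}$, and a theorem of Larsen then produces the composition factor. For Theorem \ref{thm: two} we use instead the mod $p$ cohomology of $q$-fold cyclic covers of the line, branched at roots of unity.

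Theorem \ref{thm: lie} is proved in \S\ref{sec: system}, the cyclic covers are studied in \S\ref{sec: covers}, and Theorem \ref{thm: section} is proved in \S\ref{sec: groups}. These three sections are independent of one another. They are combined in \S\ref{sec: final}.

\section{A compatible system of conductor one}\label{sec: system}

Fix $n\ge2$. We write $G_k$ for the absolute Galois group of a field $k$, $\epsilon$ for the cyclotomic character, and $\bar r$ for the semisimplified reduction of a $p$-adic representation $r$. All representations are continuous. We first state the results that we quote.

A \emph{compatible system} will mean a weakly compatible system of representations of $G_\Q$ in the sense of \cite[\S5.1]{BLGGT}. It has a semisimple member $r_\iota:G_\Q\to\GL_m(\Qb_p)$ for each prime $p$ and each embedding $\iota:\Qb\to\Qb_p$. There are a number field $M$ and polynomials $Q_v\in M[X]$, for all primes $v$ outside a finite set, such that for $p\neq v$ the member $r_\iota$ is unramified at $v$ with Frobenius polynomial $\iota(Q_v)$. Each $r_\iota$ is de Rham at $p$, crystalline for all but finitely many $p$, and its Hodge--Tate weights do not depend on $\iota$. The system is \emph{pure of weight $w$} if all conjugates of all roots of $Q_v$ have absolute value $v^{w/2}$.

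We use the notion of a potentially diagonalizable representation of $G_{\Q_p}$ from \cite[\S1.4]{BLGGT}. For a crystalline representation this property depends only on its component in the crystalline lifting ring. It holds if the representation becomes triangular over a finite extension, or if its Hodge--Tate weights lie in an interval of length $p-2$ \cite[Lemma 1.4.3]{BLGGT}.

For a totally real field $k$, a $p$-adic representation of $G_k$ is \emph{automorphic} if it is attached to a regular algebraic, essentially self-dual, cuspidal representation $\pi$ of $\GL_m(\mathbb A_k)$. Such a $\pi$ has an attached semisimple representation for every $p$ and every isomorphism $\Qb_p\cong\CC$. We need three facts.
\begin{enumerate}
\item[(A1)] An automorphic representation takes values in $\mathrm{GO}_m$ or $\mathrm{GSp}_m$ \cite[Theorem 2.1.1]{BLGGT}.
\item[(A2)] It is unramified at a finite place $w\nmid p$, respectively crystalline at a place $w\mid p$, if and only if $\pi_w$ is unramified (\cite[Theorem 2.1.1]{BLGGT} and \cite{BLGGT2,Car14}).
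\item[(A3)] Let $k'/k$ be a solvable Galois extension of totally real fields. An orthogonal representation of $G_k$ whose restriction to $G_{k'}$ is irreducible and automorphic is itself automorphic \cite[Lemma 2.2.2]{BLGGT}.
\end{enumerate}

\begin{thm}[{Barnet-Lamb--Gee--Geraghty--Taylor \cite[Theorem C and Proposition 5.3.2]{BLGGT}}]\label{thm: blggt}
\leavevmode
\begin{enumerate}[(i)]
\item Let $p\ge2(m+1)$ and let $r:G_\Q\to\mathrm O_m(\Qb_p)$ be unramified almost everywhere. Suppose that $r$ is potentially diagonalizable at $p$ with distinct Hodge--Tate weights, and that $\bar r|_{G_{\Q(\zeta_p)}}$ is irreducible. Then $r$ becomes automorphic over a finite totally real Galois extension of $\Q$, and $r$ is a member of a pure compatible system.
\item Let $(r_\iota)$ be a compatible system with distinct Hodge--Tate weights. For all $p$ in a set of density one, all $\iota:\Qb\to\Qb_p$ and all irreducible summands $s$ of $r_\iota$, the representation $\bar s|_{G_{\Q(\zeta_p)}}$ is irreducible.
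\end{enumerate}
\end{thm}

The next result is a special case of a lifting theorem proved by the Khare--Wintenberger method. Let $\std:\GSpin_{2n+1}\to\SO_{2n+1}$ be the standard representation. A homomorphism from $G_\Q$ to $\GSpin_{2n+1}$ is \emph{odd} if complex conjugation has a fixed space of dimension $n^2$ on $\mathfrak{so}_{2n+1}$.

\begin{thm}[{Patrikis--Tang \cite[Theorem 3.4 and Remark 3.2]{PTang}}]\label{thm: lift}
Let $\ell>2(2n+1)$ be a prime and let $\bar\rho:G_\Q\to\GSpin_{2n+1}(\overline\F_\ell)$ be odd and unramified outside $\ell$, with Clifford norm $\bar\epsilon^{\,c}$. Suppose that
\begin{enumerate}[(i)]
\item $\std\circ\bar\rho$ is irreducible on $G_{k(\zeta_\ell)}$, for an imaginary quadratic field $k$ in which $\ell$ splits;
\item $\bar\rho|_{G_{\Q_\ell}}$ has a crystalline lift $\rho_\ell$ with Clifford norm $\epsilon^c$, such that $\std\circ\rho_\ell$ is potentially diagonalizable with distinct Hodge--Tate weights.
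\end{enumerate}
Then $\bar\rho$ has a lift $\rho:G_\Q\to\GSpin_{2n+1}(\overline\Z_\ell)$, unramified outside $\ell$, whose restriction to $G_{\Q_\ell}$ lies on the same component of the crystalline lifting ring as $\rho_\ell$. In particular $\std\circ\rho$ is crystalline and potentially diagonalizable at $\ell$, with the Hodge--Tate weights of $\std\circ\rho_\ell$.
\end{thm}

\begin{thm}[{Larsen \cite[Theorem 3.17]{Lar95}}]\label{thm: larsen}
Let $\rho_p:G_\Q\to\GL_m(\Q_p)$ be a compatible system with $M=\Q$, and suppose that the Zariski closures $\mathbf G_p$ of the images are connected. Let $I_p$ be the image of $G_\Q$ in the adjoint group $\mathbf G_p^{\mathrm{ad}}(\Q_p)$. For all $p$ in a set of density one, the preimage of $I_p$ in the simply connected cover $\mathbf G_p^{\mathrm{sc}}(\Q_p)$ is a hyperspecial maximal compact subgroup.
\end{thm}

We say that a $p$-adic representation of $G_\Q$ has \emph{conductor one} if it is crystalline at $p$ and unramified at all other primes. The following observation is well known.

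\begin{lem}\label{lem: connected}
If $r$ has conductor one, the Zariski closure $\mathbf G$ of its image is connected.
\end{lem}

\begin{proof}
A faithful representation of $\mathbf G/\mathbf G^\circ$ lies in the tensor category generated by $r$, so it has conductor one. A crystalline representation with finite image is unramified. Hence this representation is unramified at every prime, and it is trivial by Minkowski's theorem.
\end{proof}

\begin{lem}\label{lem: generic}
There is a finite set $\Lambda$ of nonzero linear forms on $\Q^n$ such that, if no member of $\Lambda$ vanishes at $h=(h_1,\ldots,h_n)\in\Z^n$, the following hold.
\begin{enumerate}[(i)]
\item The integers $0,\pm h_1,\ldots,\pm h_n$ are distinct, and any subset of them with sum zero is stable under negation.
\item Let $\mathbf G\le\SO_{2n+1}$ be a connected closed subgroup, over an algebraically closed field of characteristic zero, which is irreducible in the standard representation. If $\mathbf G$ has a cocharacter with weights $0,\pm h_1,\ldots,\pm h_n$, then $\mathbf G=\SO_{2n+1}$.
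\end{enumerate}
\end{lem}

\begin{proof}
To ensure (i), put in $\Lambda$ all nonzero forms with coefficients in $\{0,\pm1\}$. Up to isomorphism there are finitely many pairs consisting of a semisimple Lie algebra of rank less than $n$ and a representation of it of dimension $2n+1$. For each pair, every $n$-tuple of weights of the representation satisfies a nontrivial linear relation over $\Z$. Choose one relation for each tuple and put the corresponding form in $\Lambda$.

Let $\mathbf G$ be as in (ii). It is reductive, and its center consists of scalars of determinant one, so it is semisimple. The given cocharacter lies in a maximal torus, and $h_1,\ldots,h_n$ are its pairings with $n$ weights. By the choice of $\Lambda$, the rank of $\mathbf G$ is $n$. Its roots therefore form a closed subsystem $\Psi$ of $B_n$.

The weights of the standard representation are $0$ and the short roots. Since $\Psi$ is closed, the weight spaces belonging to $0$ and to the short roots in $\Psi$ span a $\mathbf G$-stable subspace. By irreducibility $\Psi$ contains every short root. Every long root is a sum of two short roots, so $\Psi=B_n$.
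\end{proof}

We call $h$ \emph{generic} if no member of $\Lambda$ vanishes at it.

\begin{lem}\label{lem: seed}
Let $\ell>\max(691,22n+1)$ be a prime. There is a representation $r:G_\Q\to\SO_{2n+1}(\Qb_\ell)$ of conductor one, potentially diagonalizable at $\ell$, with Hodge--Tate weights $0,\pm h_1,\ldots,\pm h_n$ for a generic $h$, such that $\bar r|_{G_{\Q(\zeta_\ell)}}$ is irreducible.
\end{lem}

\begin{proof}
Let $\bar\rho_\Delta$ be the mod $\ell$ representation attached to the cusp form $\Delta$ of weight $12$ and level one. It is unramified outside $\ell$ and has determinant $\bar\epsilon^{11}$. Since $\ell>691$, its image contains $\SL_2(\F_\ell)$ \cite{SD73}.

Put $a=n(n+1)/2$. The principal homomorphism $\SL_2\to\Spin_{2n+1}$ is defined over $\Z_\ell$ because $\ell>2n$ \cite[\S2]{Ser96}, and it sends $-1$ to $(-1)^a$. Sending a scalar $z$ to $z^a$ extends it to a homomorphism $\varphi:\GL_2\to\GSpin_{2n+1}$ with Clifford norm $\det^a$ and with
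$$\std\circ\varphi=\Sym^{2n}\otimes{\det}^{-n}.$$
It maps the diagonal and the upper triangular matrices into a maximal torus $\mathbf T$ and a Borel subgroup $\mathbf B\supset\mathbf T$ respectively. Label the weights $0,\pm e_1,\ldots,\pm e_n$ of $\std$ so that $e_j(\varphi(\diag(x,y)))=(x/y)^j$. The positive roots are then $e_j$ and $e_j\pm e_i$ for $i<j$. The image of an antidiagonal matrix normalizes $\mathbf T$ and acts on $\mathbf T'=\mathbf T\cap\Spin_{2n+1}$ by inversion.

We will apply Theorem \ref{thm: lift} to $\bar\rho=\varphi\circ\bar\rho_\Delta$ with $c=11a$. The eigenspaces of complex conjugation in $\std\circ\bar\rho$ have dimensions $n$ and $n+1$, and $\binom n2+\binom{n+1}2=n^2$, so $\bar\rho$ is odd. The group $\SL_2(\F_\ell)$ is perfect and acts absolutely irreducibly on $\Sym^{2n}$. Hence $\std\circ\bar\rho$ stays irreducible over every abelian extension of $\Q$. It remains to find a local lift $\rho_\ell$ with generic weights.

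Choose even integers $0\le b_1\le\cdots\le b_n$ such that
$$h_j=11j+(\ell^2-1)b_j\qquad(1\le j\le n)$$
is generic. This is possible because the tuples $h$ of this form are Zariski dense. As the $b_j$ are even, there is a cocharacter $\nu_0$ of $\mathbf T'$ with $\langle e_j,\nu_0\rangle=b_j$. Put $\nu=(\ell^2-1)\nu_0$. By theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edi92}, one of the following two cases occurs after conjugation. We work over the ring of integers $\mathcal O$ of a sufficiently large finite extension of $\Q_\ell$.

\smallskip
\emph{Case 1: $\bar\rho_\Delta|_{G_{\Q_\ell}}$ is upper triangular with diagonal $(\bar\epsilon^{11}\bar\psi^{-1},\bar\psi)$, where $\bar\psi$ is unramified.}
Let $\psi$ be the Teichm\"uller lift of $\bar\psi$ and put
$$\tau=(\nu\circ\epsilon)\cdot\varphi\big(\diag(\epsilon^{11}\psi^{-1},\psi)\big):G_{\Q_\ell}\to\mathbf T(\mathcal O).$$
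Since $\nu\circ\epsilon$ has trivial reduction, $\tau$ lifts the projection of $\bar\rho|_{G_{\Q_\ell}}$ to $\mathbf T$. We lift $\bar\rho|_{G_{\Q_\ell}}$ to $\mathbf B$ modulo successive powers of the maximal ideal of $\mathcal O$, keeping the projection to $\mathbf T$ equal to $\tau$. The obstructions lie in $H^2(G_{\Q_\ell},\mathfrak n)$, where $\mathfrak n$ is the Lie algebra of the unipotent radical of $\mathbf B$ over the residue field. The composition factors of $\mathfrak n$ are unramified twists of $\bar\epsilon^{11j}$ with $1\le j\le2n-1$. None of them is $\bar\epsilon$, because $0<11j-1<\ell-1$. By local duality $H^2(G_{\Q_\ell},\mathfrak n)=0$, and we obtain a lift $\rho_\ell:G_{\Q_\ell}\to\mathbf B(\mathcal O)$ with Clifford norm $\epsilon^c$.

On inertia, $\tau$ is the composite of $\epsilon$ with a strictly dominant cocharacter whose pairing with $e_j$ is $h_j$. Thus $\rho_\ell$ is ordinary in every algebraic representation of $\GSpin_{2n+1}$, and hence semistable \cite{PR94}. The Hodge--Tate weights and the Frobenius slopes of $\std\circ\rho_\ell$ are $0,\pm h_j$. No two of these differ by $1$, so the monodromy operator vanishes in $\std$. This operator is nilpotent and the kernel of $\std$ is a torus, so it vanishes. Therefore $\rho_\ell$ is crystalline. Being triangular, $\std\circ\rho_\ell$ is potentially diagonalizable.

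\smallskip
\emph{Case 2: $\bar\rho_\Delta|_{G_{\Q_\ell}}$ is irreducible, and inertia acts by the $11$-th powers of the two fundamental characters of level two.}
Let $E/\Q_\ell$ be the unramified quadratic extension, $\chi:G_E\to\mathcal O_E^\times$ a Lubin--Tate character, and $\chi'$ its conjugate under $G_{\Q_\ell}$. Then $\bar\rho_\Delta|_{G_{\Q_\ell}}$ is the reduction of an unramified twist $\sigma$ of $\Ind\,\chi^{11}$, which we write in monomial form. The character $\epsilon^{-11}\det\sigma$ is unramified with trivial reduction, so it has a square root with the same properties. After a further twist we may assume that $\det\sigma=\epsilon^{11}$.

Write $(\Ind\,\chi)(g)$ as $\diag(x_g,y_g)$ for $g\in G_E$, and as $\diag(x_g,y_g)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $g\notin G_E$. The function $u(g)=x_g/y_g\in\mathcal O_E^\times$ restricts to $\chi/\chi'$ on $G_E$. It satisfies $u(gg')=u(g)u(g')^{\pm1}$, with the plus sign exactly when $g\in G_E$. Conjugation by $\varphi(\sigma(g))$ acts on $\mathbf T'$ by the same sign. Hence
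$$\rho_\ell(g)=\nu(u(g))\,\varphi(\sigma(g))$$
is a homomorphism with Clifford norm $\epsilon^c$. It lifts $\bar\rho|_{G_{\Q_\ell}}$, since $u(g)^{\ell^2-1}\equiv1\pmod\ell$.

The restriction of $\rho_\ell$ to $G_E$ takes values in $\mathbf T$. Its composite with any character of $\mathbf T$ is an unramified twist of a product of powers of $\chi$ and $\chi'$. As $E/\Q_\ell$ is unramified, $\rho_\ell$ is crystalline, and $\std\circ\rho_\ell$ is potentially diagonalizable. The composite with $e_j$ is an unramified twist of $(\chi/\chi')^{h_j}$, so the Hodge--Tate weights of $\std\circ\rho_\ell$ are $0,\pm h_j$.

\smallskip
In both cases Theorem \ref{thm: lift} gives a global lift $\rho$, and we take $r=\std\circ\rho$.
\end{proof}

Fix $\ell$, $h$ and $r$ as in Lemma \ref{lem: seed}. By Theorem \ref{thm: blggt}(i), $r$ is a member of a pure compatible system $(r_\iota)$. Since $\det r=1$, all members have determinant one and the weight of the system is zero. Let $\mathbf G_\iota$ be the Zariski closure of the image of $r_\iota$.

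\begin{lem}\label{lem: conductor}
Every $r_\iota$ has conductor one, and $\mathbf G_\iota$ is conjugate to a connected subgroup of $\SO_{2n+1}$.
\end{lem}

\begin{proof}
Let $k'/\Q$ be a totally real Galois extension over which $r$ is automorphic. By Lemma \ref{lem: connected}, $r|_{G_{k'}}$ is irreducible. Let $v$ be any prime, $k\subset k'$ the decomposition field of a place above $v$, and $w$ the corresponding place of $k$. Then $k'/k$ is solvable and $k_w=\Q_v$. By (A3), $r|_{G_k}$ is attached to some $\pi$. Since $r$ has conductor one, (A2) shows that $\pi_w$ is unramified, also when $v=\ell$.

Comparing Frobenius polynomials, we see that $r_\iota|_{G_k}$ is attached to the same $\pi$, for a suitable isomorphism $\Qb_p\cong\CC$. By (A2) again, $r_\iota|_{G_{\Q_v}}$ is unramified if $v\ne p$ and crystalline if $v=p$. Thus $r_\iota$ has conductor one and $\mathbf G_\iota$ is connected.

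In particular $r_\iota(G_k)$ is dense in $\mathbf G_\iota$. The dimension is odd, so by (A1) the group $\mathbf G_\iota$ preserves a nondegenerate symmetric form up to a character $\mu$. We have $\mu^{2n+1}=\det^2=1$, so $\mu=1$ by connectedness.
\end{proof}

The next proof adapts the irreducibility argument of \cite[Theorem D]{BLGGT} to self-dual weights; see also \cite{PT15}.

\begin{lem}\label{lem: dense}
For all $p$ in a set of density one and all $\iota:\Qb\to\Qb_p$, we have $\mathbf G_\iota=\SO_{2n+1}$.
\end{lem}

\begin{proof}
Let $p\ge\max(4n+4,\,2h_n+2)$ belong to the set given by Theorem \ref{thm: blggt}(ii). Write $r_\iota=s_1\oplus\cdots\oplus s_t$ with each $s_i$ irreducible. The $s_i$ have disjoint sets of Hodge--Tate weights.

The character $\det s_i$ has conductor one, so it is a power of $\epsilon$. It is pure of weight zero, so it is trivial. Hence the Hodge--Tate weights of $s_i$ have sum zero, and by Lemma \ref{lem: generic}(i) they are stable under negation. The dual $s_i^\vee$ is a summand of $r_\iota^\vee\cong r_\iota$ with the same weights as $s_i$, so $s_i^\vee\cong s_i$. It follows that distinct summands are orthogonal for the invariant symmetric form. The form is therefore nondegenerate on each $s_i$.

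Each $s_i$ is crystalline with weights in an interval of length $2h_n\le p-2$, and $\bar s_i|_{G_{\Q(\zeta_p)}}$ is irreducible. By Theorem \ref{thm: blggt}(i), $s_i$ is a member of a compatible system. After applying an automorphism of $\Qb$ to the coefficients of that system, we may assume that $s_i$ is the member indexed by $\iota$. For almost all $v$, the polynomial $Q_v$ of $(r_\iota)$ is then the product of the corresponding polynomials of these $t$ systems. By the Chebotarev and Brauer--Nesbitt theorems, $r$ is a sum of $t$ nonzero representations. Since $r$ is irreducible, $t=1$.

Thus $\mathbf G_\iota$ is connected and irreducible. After extension of scalars to $\CC_p$ it contains the image of the Hodge--Tate cocharacter \cite[\S1]{Ser79}, whose weights are $0,\pm h_j$. Now apply Lemma \ref{lem: generic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lie}]
Up to isomorphism $r_\iota$ depends only on the restriction of $\iota$ to the coefficient field $M$. Let $\rho_p$ be the sum, over all embeddings $\iota:M\to\Qb_p$, of $(2n+1)!$ copies of $r_\iota$. Its Frobenius polynomials are rational and independent of $p$. The Schur index of an irreducible summand divides its dimension, so $\rho_p$ can be realized over $\Q_p$. It has conductor one, so the Zariski closure $\mathbf G_p$ of its image is connected.

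Let $p$ be an odd prime for which the conclusions of Theorem \ref{thm: larsen} and Lemma \ref{lem: dense} both hold. Such primes have density one. The group $\mathbf G_p$ has a geometric simple factor of type $B_n$. The preimage $J$ of $I_p$ in $\mathbf G_p^{\mathrm{sc}}(\Q_p)$ equals $\mathcal S(\Z_p)$, for a simply connected semisimple model $\mathcal S$ of $\mathbf G_p^{\mathrm{sc}}$ over $\Z_p$. By smoothness $J$ maps onto $\mathcal S(\F_p)$. Groups of type $B_n$ over finite fields are split, so $\mathcal S(\F_p)$ has a direct factor $\Spin_{2n+1}(\F_{p^f})$ for some $f$. Hence $J$ maps onto $\Omega_{2n+1}(p^f)$.

This map kills the center of $J$, so it factors through the image of $J$ in $I_p$. That image is compact. It is normal in $I_p$, being the intersection of $I_p$ with the image of $\mathbf G_p^{\mathrm{sc}}(\Q_p)$. Therefore $\Omega_{2n+1}(p^f)$ is a composition factor of a finite quotient of $I_p$. The corresponding extension of $\Q$ is unramified outside $\{p,\infty\}$.
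\end{proof}

\section{Cyclic covers branched at roots of unity}\label{sec: covers}

In this section $p,q$ are distinct primes, $p$ is odd, and $m\ge5$ is a power of $p$. Put $R=\Z[1/pq]$ and $U=\operatorname{Spec}R[t,(t^m-1)^{-1}]$. Consider the family of affine curves over $U$ given by
$$X_t:\quad y^q=\frac{x^m-1}{x-t},\qquad (x^m-1)(x-t)\ne0.$$
It is a tame cover of the complement in $\mathbb P^1_U$ of a divisor that is finite \'etale over $U$. By Abhyankar's lemma it is itself the complement of such a divisor in a smooth projective curve over $U$. Since $p$ is invertible on $U$, the groups $H^1(X_t,\F_p)$ of the geometric fibers form a locally constant \'etale sheaf on $U$ \cite[Expos\'e XIII]{SGA1}. Let $\varrho$ be the corresponding representation of $\pi_1(U)$, and let $\Gamma_m=\varrho(\pi_1(U_{\CC}))$ be its geometric monodromy group.

The matrices in the next proof are the classical Jordan--Pochhammer matrices; compare \cite{DR00}.

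\begin{lem}\label{lem: monodromy}
The alternating group $A_{(m-1)/2}$ is a section of $\Gamma_m$.
\end{lem}

\begin{proof}
Let $\eta\in\overline\F_p^\times$ have order $q$ and put $\F=\F_p(\eta)$. Let $t$ vary in the disc $|t|<2$, and let $\Pi$ be the fundamental group of $\CC\setminus(\mu_m\cup\{t\})$ based at $x=3$. It is free on standard loops $x_0$ around $t$ and $x_1,\ldots,x_m$ around the points of $\mu_m$. Define $\chi:\Pi\to\F^\times$ by $\chi(x_0)=\eta^{-1}$ and $\chi(x_j)=\eta$ for $j\ge1$. One of the eigenspaces of the deck group on $H^1(X_t,\F)$ is $V=H^1(\Pi,\F(\chi))$.

The cover is trivial along the section $x=3$ over the disc. Hence the monodromy on $V$ is induced by the Artin action on $\Pi$ of the pure braids in which only the point $t$ moves. These include braids $\beta_1,\ldots,\beta_m$ acting as follows \cite[Corollary 1.8.3]{Bir74}: $\beta_k$ conjugates $x_0$ and $x_k$ by $x_0x_k$, conjugates $x_j$ by $(x_0x_k)(x_kx_0)^{-1}$ for $0<j<k$, and fixes $x_j$ for $j>k$.

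A cocycle $c$ is freely determined by its values on $x_0,\ldots,x_m$, and the coboundaries form a line. The functionals
$$\phi_j(c)=c(x_0x_j)=c(x_0)+\eta^{-1}c(x_j)\qquad(1\le j\le m)$$
are independent and vanish on coboundaries, so they form a basis of $W=V^*$. If $\chi(g)=1$, then $c(gxg^{-1})=c(x)+(1-\chi(x))c(g)$. Also $c(x_kx_0)=\eta\phi_k(c)$. Thus composing $c$ with $\beta_k$ adds
$$(1-\eta^{-1})\phi_k(c),\qquad(1-\eta)^2\phi_k(c),\qquad(1-\eta)\phi_k(c),\qquad0$$
to $c(x_j)$ in the cases $j=0$, $0<j<k$, $j=k$ and $j>k$ respectively. So $\beta_k$ acts on $W$ by $w\mapsto w+f_k(w)\phi_k$, where
$$f_k\Big(\sum_jw_j\phi_j\Big)=(\eta-1)\sum_{j<k}w_j+(1-\eta^{-1})\sum_{j>k}w_j.$$

Put $W_0=\bigcap_k\ker f_k$. The equation $f_{k+1}(w)=f_k(w)$ says that $w_{k+1}=\eta w_k$, so $\dim W_0\le1$. We have $f_k(\phi_j)=0$ if and only if $j=k$. Hence each $\beta_k$ induces a transvection on $W/W_0$. A subspace that is stable under all $\beta_k$ and not contained in $W_0$ contains some $\phi_k$, and then it contains all of them. So these transvections generate an irreducible group on $W/W_0$, a space of dimension $e\ge m-1\ge4$.

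By the theorem of Wagner and Zalesskii--Serezhkin \cite{Wag74,ZS76}, an irreducible group generated by transvections in dimension $e\ge3$ over a finite field of odd characteristic is a special linear, symplectic or special unitary group of degree $e$ over a subfield. Each of these contains $\SL_{\lfloor e/2\rfloor}(\F_p)$, and hence $A_{(m-1)/2}$.
\end{proof}

The usual Hilbert irreducibility theorem gives no control over the primes dividing $t^m-1$. We use a version for roots of unity.

\begin{thm}[{Dvornicich--Zannier \cite[Corollary 1]{DZ07}}]\label{thm: dz}
Let $k$ be a number field and $k^c$ the field obtained by adjoining all roots of unity to $k$. Let $f\in k^c[t,z]$ have positive degree in $z$, and suppose that $f(t^j,z)$ is irreducible over $k^c$ for all $j\ge1$. Then $f(\zeta,z)$ is irreducible over $k^c$ for all but finitely many roots of unity $\zeta$.
\end{thm}

\begin{lem}\label{lem: two primes}
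There is a finite Galois extension of $\Q$, unramified outside $\{p,q,\infty\}$, whose group has $\Gamma_m$ as a section.
\end{lem}

\begin{proof}
Since $\varrho$ has finite image, there is a number field $k$ with $\varrho(\pi_1(U_k))=\Gamma_m$. Then $\varrho$ cuts out a Galois extension $E/k(t)$ with group $\Gamma_m$, which is regular over $k$ and unramified at $t=0$. Let $f\in k[t,z]$ be the minimal polynomial of a primitive element integral over $k[t]$. The extension $\overline k(t^{1/j})/\overline k(t)$ is totally ramified at $0$, so it is linearly disjoint from $E\overline k$. Hence $f(t^j,z)$ is absolutely irreducible for every $j$.

By Theorem \ref{thm: dz} there is a root of unity $\zeta$, whose order is a power of $p$ greater than $m$, such that $f(\zeta,z)$ is irreducible over $k(\zeta)$. Then $G_{k(\zeta)}$ acts on $H^1(X_\zeta,\F_p)$ with image $\Gamma_m$. Let $L_0/\Q(\zeta)$ be the extension cut out by the action of $G_{\Q(\zeta)}$ on this space. Its group contains $\Gamma_m$.

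The element $\zeta^m-1$ divides $p$, so $t=\zeta$ defines a point of $U$ over $R[\zeta]$. The action of $G_{\Q(\zeta)}$ therefore factors through $\pi_1(\operatorname{Spec}R[\zeta])$. So $L_0$ is unramified over $\Q$ outside $\{p,q,\infty\}$, and its normal closure is the required field.
\end{proof}

\section{Sections and normalizer quotients}\label{sec: groups}

Let $\Rad(X)$ denote the largest solvable normal subgroup of a finite group $X$. Put $W=S_5\wr S_n$, which we identify with $\Aut(A_5^n)$.

\begin{lem}\label{lem: char}
If $S_5^n\le X\le W$, then $\Rad(X)=1$, the socle of $X$ is $A_5^n$, and $S_5^n$ is characteristic in $X$.
\end{lem}

\begin{proof}
The centralizer of $A_5^n$ in $W$ is trivial, so every nontrivial normal subgroup of $X$ meets $A_5^n$ nontrivially. This gives the first two assertions. The subgroup $S_5^n$ is the kernel of the action of $X$ on the set of simple factors of its socle, which gives the third.
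\end{proof}

\begin{lem}\label{lem: maximal}
Suppose that $W$ is a section of a finite group $\Gamma$. Then there are a subgroup $D\le\Gamma$ and a surjection $\theta:N_\Gamma(D)\to W$ with solvable kernel, such that $D=\theta^{-1}(S_5^n)$.
\end{lem}

\begin{proof}
Call a subgroup $D\le\Gamma$ \emph{admissible} if $D/\Rad(D)\cong S_5^n$ and $N_\Gamma(D)$ induces all permutations of the $n$ simple factors of the socle of $D/\Rad(D)$.

Admissible subgroups exist. Indeed, let $B\le\Gamma$ be minimal among the subgroups that map onto $W$, and let $B_0$ be the kernel of such a map. If $P$ is a Sylow subgroup of $B_0$, then $B=N_B(P)B_0$ by the Frattini argument, so $N_B(P)=B$ by minimality. Thus $B_0$ is nilpotent, and the preimage of $S_5^n$ in $B$ is admissible.

Let $D$ be an admissible subgroup of maximal order. Put $C=\Rad(D)$ and $M=N_\Gamma(D)$. Conjugation on the socle of $D/C$ gives a homomorphism $\theta:M\to W$. It maps $D$ onto $S_5^n$ with kernel $C$, and it is surjective by admissibility. Let $Z=\ker\theta$, so that $Z\cap D=C$. It suffices to show that $Z=C$.

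Otherwise let $P/C$ be a nontrivial Sylow subgroup of $Z/C$. The group $P$ is solvable and normalizes $D$. Since $[D,Z]\le D\cap Z=C$, the group $D$ normalizes $P$. Therefore
$$DP/P\cong D/C\cong S_5^n,\qquad\Rad(DP)=P.$$
The group $N_M(P)$ normalizes $DP$, and its action commutes with the first isomorphism. By the Frattini argument $M=N_M(P)Z$, so $\theta(N_M(P))=W$. Hence $DP$ is admissible. It strictly contains $D$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: section}]
Take $D$ and $\theta$ as in Lemma \ref{lem: maximal}, and put $M=N_\Gamma(D)$ and $C=\ker\theta$. Then $M/D\cong S_n$. Given $H_0\le S_n$, let $H$ be its preimage in $M$. By Lemma \ref{lem: char} applied to $H/C$, we have $C=\Rad(H)$, and $D/C$ is characteristic in $H/C$. So $D$ is characteristic in $H$, and consequently $N_\Gamma(H)\le N_\Gamma(D)=M$. It follows that
\[N_\Gamma(H)/H=N_M(H)/H\cong N_{S_n}(H_0)/H_0.\qedhere\]
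\end{proof}

\section{Derivation of Theorems \ref{thm: one} and \ref{thm: two} and the corollaries}\label{sec: final}

Recall that if $L/F$ is a finite Galois extension with group $\Gamma$ and $H\le\Gamma$, then
\begin{equation}\label{eq: aut}
\Aut(L^H/F)\cong N_\Gamma(H)/H.
\end{equation}

\begin{lem}\label{lem: transfer}
Let $T$ be a finite group and $F$ a number field. There is an integer $m$ with the following property. If $L/\Q$ is a finite Galois extension and $A_m$ is a section of $\Gal(L/\Q)$, then there is a field $F\subset K\subset LF$ with $\Aut(K/F)\cong T$.
\end{lem}

\begin{proof}
By \cite[Theorem 1]{ET24}, $T$ is a normalizer quotient of some $S_n$. Put $m=\max(5n+2,\,[F:\Q]+1)$. The group $\Gamma=\Gal(LF/F)$ is a subgroup of $\Gal(L/\Q)$ of index less than $m$. Suppose that $B\le\Gal(L/\Q)$ maps onto $A_m$. The image of $B\cap\Gamma$ has index less than $m$ in $A_m$, so it is all of $A_m$. There are embeddings $S_5\wr S_n\hookrightarrow S_{5n}\hookrightarrow A_m$, so $S_5\wr S_n$ is a section of $\Gamma$. Now apply Theorem \ref{thm: section} and (\ref{eq: aut}).
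\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: one}]
Take $m$ as in Lemma \ref{lem: transfer} and choose $n\ge2$ with $2n+1\ge m$. For odd $p$, permutation matrices embed $A_{2n+1}$ in $\SO_{2n+1}(\F_{p^f})$. Since $A_{2n+1}$ is perfect, it lies in the commutator subgroup $\Omega_{2n+1}(p^f)$. By Theorem \ref{thm: lie}, for all $p$ in a set of density one there is a finite Galois extension $L/\Q$, unramified outside $\{p,\infty\}$, whose group has $A_m$ as a section. The extension $LF/F$ is unramified at all finite places not above $p$, and so is the subextension $K/F$ given by Lemma \ref{lem: transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: two}]
By symmetry we may assume that $p$ is odd. By Lemmas \ref{lem: monodromy} and \ref{lem: two primes}, every alternating group is a section of the group of a finite Galois extension of $\Q$ unramified outside $\{p,q,\infty\}$. We conclude by Lemma \ref{lem: transfer} as before.
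\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: places}]
The Galois group of the normal closure of $F$ acts transitively on the $d$ embeddings of $F$. The places of $F$ above an unramified prime correspond to the cycles of its Frobenius element. If $d>1$, then by Jordan's theorem some element has no fixed point, and so has at most $\lfloor d/2\rfloor$ cycles. If some prime is inert in $F$, which includes the case $d=1$, then some element has a single cycle. In either case the primes whose Frobenius is conjugate to this element have positive density by the Chebotarev theorem. One of them therefore lies in the set given by Theorem \ref{thm: one}. The resulting extension can ramify only at the places above this prime and at the $s$ real places.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: fields}]
If $\Aut(K/F)\cong T$, then $K$ is Galois with group $T$ over the fixed field of $\Aut(K/F)$. Thus (a) implies (b). Conversely, assume (b) and let $T$ be a finite group. By \cite[Theorem 1]{ET24} it is a normalizer quotient of some $S_n$. Choose $L/L'$ as in (b) with group $S_5\wr S_n$. The normal closure of $L/F$ lies in $\widetilde F$, and $S_5\wr S_n$ is a section of its Galois group. Theorem \ref{thm: section} and (\ref{eq: aut}) give the required field $K$.
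\end{proof}

\end{document}
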